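\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\M{\mathcal{M}}
\newcommand\nn{\mathbf{n}}
\newcommand\wt{\widetilde}
\newcommand\barb{\operatorname{\overline{Arb}}}
\newcommand\Mon{\operatorname{Mon}}
\newcommand\Stab{\operatorname{Stab}}
\newcommand\Conf{\operatorname{Conf}}

\begin{document}

\title[Iterated Monodromy Groups]{Profinite Iterated Monodromy Groups of Rational Functions:\\ Model Groups and Semirigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

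\begin{abstract}
For each $d\geq 2$, finitely many recursive presentations, with lengths of critical orbit segments as parameters, describe the geometric profinite iterated monodromy groups of all tame rational functions of degree $d$. In characteristic zero we also prove semirigidity at a level which depends only on $d$, and we show that this level cannot be chosen independently of $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $d\geq 2$. Let $K$ be a field and let $f\in K(x)$ be a rational function of degree $d$ which is \emph{tame}, meaning that no ramification index is divisible by the characteristic. The iterated preimages of a transcendental $t$ form a rooted $d$-ary tree. Following Adams and Hyde \cite{AH}, we write $\barb f$ for the group of automorphisms of this tree induced by the absolute Galois group of $K^{\mathrm{sep}}(t)$. This is the \emph{geometric profinite iterated monodromy group} of $f$. A labeling of the tree identifies it with a closed subgroup, well defined up to conjugacy, of the iterated wreath product $W=S_d\ltimes W^d$. We write elements of $W$ as $\sigma(g_1,\ldots,g_d)$.

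The \emph{post-critical set} $P$ is the union of the forward orbits of the critical values, and $f$ is \emph{PCF} if $P$ is finite. The \emph{portrait} of $f$ is the directed graph on the critical and post-critical points with edges $p\to f(p)$ weighted by ramification index.

Adams and Hyde showed that for a unicritical polynomial $ax^d+b$, the portrait and a single residue modulo $d$ determine a recursive presentation of $\barb f$ \cite[Thm.~1.1]{AH}. They deduce this from a semirigidity property of inertia generators \cite[Thm.~1.2]{AH}, and they ask whether semirigidity survives in greater generality once suitable invariants are included. In this paper we treat arbitrary rational functions, PCF or not.

\subsection{Results}

A \emph{template} $\Theta$ consists of integers $0\leq r\leq s$ and equations
\[
 b_i=\sigma_i(w_{i,1},\ldots,w_{i,d})\qquad(1\leq i\leq s),
\]
where $\sigma_i\in S_d$ and the $w_{i,x}$ lie in the free profinite group on $b_1,\ldots,b_s,e_1,\ldots,e_r,z_1,\ldots,z_r$. Given $\nn=(n_1,\ldots,n_r)$ with $1\leq n_j\leq\infty$, we add the equations
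\[
 a_{j,1}=b_j,\qquad a_{j,i+1}=(1,\ldots,1,a_{j,i})\quad(1\leq i<n_j),\qquad e_j=a_{j,n_j},\qquad z_j=a_{j,1}a_{j,2}\cdots a_{j,n_j}.
\]
If $n_j=\infty$, then $e_j=1$ and $z_j$ is a convergent infinite product. By induction on the level, the system has a unique solution in $W$. The \emph{model group} $\M(\Theta,\nn)$ is the closed subgroup generated by the $b_i$ and the $a_{j,i}$.

In this language, the theorem of Adams and Hyde says that $d$ templates suffice for unicritical polynomials. With $\sigma$ a $d$-cycle, one is $b_1=\sigma(1,\ldots,1,e_1)$. The others are $b_1=\sigma$, $b_2=(1,\ldots,e_2,\ldots,1,e_1)$, with $d-1$ possible positions for $e_2$. Our main result is that the list remains finite when the unicritical hypothesis is dropped altogether.

\begin{theorem}\label{thm: models}
For each $d\geq2$ there is a finite set of templates with the following property. If $f$ is a tame rational function of degree $d$ over any field, then for some labeling of the tree and some $\Theta$ in this set,
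\[
 \barb f=\M(\Theta,\nn),
\]
where $\nn$ is determined up to order by the portrait of $f$. In characteristic zero the $w_{i,x}$ may be taken to be ordinary words.
\end{theorem}

The numbers $n_j+2$ are the lengths of the long segments of critical orbits defined in Section~\ref{sec: cores}. The following consequence is immediate.

\begin{corollary}\label{cor: bounded}
There is a constant $c(d)$ such that the tame rational functions of degree $d$ with any given portrait, over all fields together, yield at most $c(d)$ conjugacy classes of groups $\barb f$.
\end{corollary}

There is no such bound on the number of functions. For example, $0$ has period $n$ for roughly $2^{n-1}$ of the complex polynomials $x^2+c$.

Our second result provides invariants which determine the group. We state it over $\CC$, which covers all fields of characteristic zero. Objects attached to a second function $f'$ carry primes.

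Let $g\in\Mon f^N$ be the monodromy of a small loop about $p\in P$. The cycles of $g$ on level $i\leq N$ correspond to the points of $f^{-i}(p)$. Label each cycle which corresponds to a point of $P$ by that point. The labeled elements obtained in this way form one conjugacy class under $\Mon f^N$, the \emph{marked class} of $p$. For a unicritical polynomial, the marked classes with $N=1$ record the residue found by Adams and Hyde.

A Galois branched cover $\pi:Y\to\PP^1$ is \emph{invariant} if its pullback along $f$ is isomorphic to $\pi$. In that case $f$ lifts to a map $\wt f:Y\to Y$. If $|P|\geq5$, there is a largest invariant cover (Lemma~\ref{lem: cover}), which we call the \emph{canonical cover}. It is trivial unless $f$ is a generalized Latt\`es map in the sense of Pakovich \cite{Pa}. If $|P|\leq4$, we define the canonical cover to be trivial.

We call $f$ and $f'$ \emph{$N$-equivalent} if there are lifts $\wt f,\wt f'$ to the canonical covers and a bijection $\iota:\pi'^{-1}(P')\to\pi^{-1}(P)$ with the following property. For any finite subset of $\pi'^{-1}(P')$, there are orientation-preserving homeomorphisms $h_0,\ldots,h_N:Y'\to Y$ which agree with $\iota$ on that subset, conjugate the deck groups, and satisfy $h_i\wt f'=\wt f h_{i+1}$.

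\begin{theorem}[Semirigidity]\label{thm: semi}
For each $d\geq2$ there is an integer $N=N(d)\geq1$ such that, for $f,f'\in\CC(x)$ of degree $d$, either of the following conditions implies that $\barb f$ and $\barb f'$ are conjugate.
\begin{enumerate}
\item Both are polynomials, there is a bijection $\iota:P'\to P$ with $\iota(\infty)=\infty$ and $\iota f'=f\iota$, and some isomorphism of the trees of height $N$ carries $\Mon f'^N$ onto $\Mon f^N$ and the marked class of each finite $p\in P'$ onto that of $\iota(p)$.
\item The functions $f$ and $f'$ are $N$-equivalent.
\end{enumerate}
\end{theorem}

The level $N$ does not depend on the lengths of the critical orbits, although the group does. The unicritical case suggests that $N=1$, or at least an absolute constant, might always work. This is false, even for PCF polynomials.

\begin{theorem}\label{thm: lower}
Let $k\geq1$ and $d=2^{k+1}+2$. There are PCF polynomials $f,f'\in\CC[x]$ of degree $d$ which satisfy both conditions of Theorem~\ref{thm: semi} with $N=k$, but for which $\barb f$ and $\barb f'$ are not conjugate. Thus $N(d)\geq\log_2(d-2)$ in these degrees.
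\end{theorem}

\subsection{Related work}

Semirigidity was discovered by Pink \cite{Pi1} for quadratic polynomials, and \cite{AH} extends his results to unicritical polynomials. Hlushchanka, Lukina and Wardell \cite{HLW} proved that the portrait determines the group of a PCF cubic polynomial when each finite post-critical point has a preimage outside the critical orbits. They asked whether the portrait determines the group of every PCF rational function. Theorem~\ref{thm: lower} shows that it does not, even together with the marked monodromy of a fixed iterate. Corollary~\ref{cor: bounded} shows that the failure is uniformly bounded in each degree.

Juul \cite{Ju} identifies $\barb f$ when $\Mon f=S_d$ and certain parity conditions hold. Zhu \cite{Zh} proves that $\barb f$ has finite type, with a depth depending on $f$, for polynomials whose finite critical points all have infinite orbits. The finiteness in our Lemma~\ref{lem: free}(1) also appears in his work. The preprint of Tedeschi \cite{Te} approaches these groups through algebraic geometry; we have not been able to compare its results with ours.

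Several ingredients of our proofs have earlier sources. The commutator identities of Lemma~\ref{lem: comm} are standard in the theory of branch groups \cite{Gr}. The canonical cover is a topological version of Pakovich's maximal orbifold \cite{Pa}. Comparing maps which differ by a mapping class is the point of view of Bartholdi and Nekrashevych \cite{BN}. Our parameter spaces are equalizers of two maps on a Hurwitz space, as in Epstein's deformation spaces and the work of Koch \cite{Ko}. Pink \cite{Pi2} used tame specialization to transfer these groups between characteristics. The examples in Theorem~\ref{thm: lower} rest on the identity $x^2\circ xh(x^2)=xh(x)^2\circ x^2$, which also underlies the logarithmic bound of Zieve and M\"uller \cite{ZM} for decompositions of iterates.

\subsection{Directions for future work}

We prove that the list of templates is finite, but we do not enumerate it, and our value of $N(d)$ is ineffective. For unicritical polynomials the results of \cite{AH} therefore remain more precise. Their form of semirigidity also allows arbitrary conjugates of the generators in $[C_d]^\infty$, whereas Theorem~\ref{thm: semi} compares two functions, and only in characteristic zero. We do not know whether $N(d)=O(\log d)$ for polynomials, or whether marked classes suffice for rational functions. We do not consider constant field extensions here.

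\subsection{Overview}

Section~\ref{sec: prelim} collects facts about branched coverings. In Section~\ref{sec: branching} we show that inertia generators far from all critical relations are central modulo a branching subgroup, up to the deck group of the canonical cover. In Section~\ref{sec: cores} we deduce that the positions of those points do not matter. What remains after discarding them is a \emph{core} of bounded size, and there are finitely many cores up to deformation. Section~\ref{sec: models} proves Theorem~\ref{thm: semi} and the characteristic zero case of Theorem~\ref{thm: models}. Section~\ref{sec: char p} treats positive characteristic, and Section~\ref{sec: lower} proves Theorem~\ref{thm: lower}.

\section{Preliminaries}\label{sec: prelim}

Throughout, \emph{bounded} means bounded in terms of $d$ alone. All homeomorphisms and branched coverings preserve orientation.

\subsection{Branched coverings}

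Let $X=\{1,\ldots,d\}$, so that $X^n$ is level $n$ of the tree. The section of $g\in W$ at a vertex $v$ is defined by $g(vw)=g(v)\,g|_v(w)$. We write $v*g$ for the automorphism acting as $g$ on the subtree at $v$ and trivially elsewhere, and $G_\ell$ for the action of a group $G\subseteq W$ on the first $\ell$ levels. By compactness, closed subgroups $G$ and $G'$ are conjugate as soon as $G_\ell$ and $G'_\ell$ are conjugate for infinitely many $\ell$.

Until Section~\ref{sec: char p}, let $f:S^2\to S^2$ be any branched covering of degree $d$. Choose a base point $t\notin P$ and paths in $S^2\setminus P$ from $t$ to its preimages. These label the preimage tree, and we let $G=G(f)\subseteq W$ be the inverse limit of the monodromy groups of the iterates. For a rational function in characteristic zero, an embedding of the coefficients in $\CC$ identifies $\barb f$ with $G(f)$.

For finite $S\subseteq P$ put $F_S=\pi_1(S^2\setminus S,t)$. A \emph{small loop} about $p$ is any element of the conjugacy class of a small positively oriented circle about $p$. We use the following standard consequences of path lifting; see \cite[Ch.~5]{Ne}.

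\begin{enumerate}
\item[(F1)] The group $G$ is transitive on each level and contains the sections of its elements. For each vertex $v$, the homomorphism $\Stab_G(v)\to G$ given by $g\mapsto g|_v$ is onto.
\item[(F2)] If $T$ contains $f(S)$ and the critical values, there is a \emph{recursion} $\psi:F_T\to S_d\ltimes F_S^d$. The cycles on $X$ of a small loop $\gamma$ about $p$ correspond to the points $q\in f^{-1}(p)$. If $x$ lies on the cycle of $q$, and this cycle has length $e$, then $\gamma^e|_x$ is a small loop about $q$. It is trivial when $q\notin S$.
\item[(F3)] If $S$ contains the critical values of $f^\ell$, monodromy is a surjection $\rho:F_S\to G_\ell$, and $\rho=\rho^d\psi$ on the first $\ell$ levels. Here $\beta^d$ denotes the map of wreath products induced by a homomorphism $\beta$.
\item[(F4)] Small loops about $p\in P$ define a conjugacy class of \emph{inertia generators} $g_p\in G$. Each finite quotient of $G$ is the deck group of a Galois cover of $S^2$, branched exactly over those $p$ for which $g_p$ has nontrivial image.
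\end{enumerate}

For $v\in X^n$ let
\[
 R_n=\{g\in W: v*g\in G\},\qquad R_\infty=\bigcap_{n\geq0}R_n.
\]
By (F1), the $R_n$ do not depend on $v$ and form a decreasing sequence of closed normal subgroups of $G$. Moreover $g\in R_\infty$ if and only if $v*g\in R_\infty$. In particular $R_\infty^d\subseteq R_\infty$.

\subsection{Free points}

Call $q\in P$ \emph{plain} if it is not a critical value and has exactly one preimage in $P$. Call $p\in P$ \emph{$n$-free} if $f(p),\ldots,f^n(p)$ are plain.

\begin{lemma}\label{lem: free}
Let $n\geq1$.
\begin{enumerate}
\item At most $4d-4$ points of $P$ are not plain, and at most $6dn$ are not $n$-free.
\item If $p$ is $n$-free, then $p,f(p),\ldots,f^n(p)$ are distinct and $g_p\in R_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Build $P$ by adding the orbits of the at most $2d-2$ critical values one at a time. Each orbit runs into itself or an earlier orbit at most once. Hence
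\[
 \sum_{q\in P}\max\big(|f^{-1}(q)\cap P|-1,\,0\big)\leq 2d-2 .
\]
So there are at most $4d-4$ non-plain points, with at most $6d-6$ preimages in $P$. If $i\geq1$ is minimal such that $f^i(p)$ is not plain, then $p$ is determined by $i$ and $f^{i-1}(p)$. This gives the second bound.

(2) A cycle of plain points would contain no critical value and would have no further preimages in $P$. This is impossible, so the points are distinct. By (F2), $g_{f^n(p)}=v*g$ for some $v\in X^n$ and some conjugate $g$ of $g_p$ in $G$.
\end{proof}

\subsection{Invariant covers}

Let $\pi:Y\to S^2$ be a connected finite Galois branched cover with deck group $\Gamma$. Comparing degrees shows that $\pi$ is invariant as soon as some component of its pullback dominates $\pi$. In particular, a compositum of invariant covers is invariant. If $\pi$ is invariant, then each lift $\wt f$ has degree $d$ and satisfies $\wt f\gamma=\tau(\gamma)\wt f$ for an automorphism $\tau$ of $\Gamma$.

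\begin{lemma}\label{lem: cover}
Suppose $|P|\geq5$, and let $\pi$ be an invariant cover with branch set $Z$.
\begin{enumerate}
\item The surface $Y$ is a sphere and $|\Gamma|\leq2d-2$. Hence there is a largest invariant cover.
\item We have $f(Z)\subseteq Z\subseteq P$ and $|Z|\leq3$, and some critical value of $f$ lies outside $Z$.
\item If $f$ is a polynomial, then $\pi$ is totally ramified over $\infty$ and $|\Gamma|$ is prime to $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariance gives $f(Z)\subseteq Z$. If $z\in Z\setminus P$, then all $d^n$ points of $f^{-n}(z)$ lie in $Z$ for every $n$, which is absurd. The Riemann--Hurwitz formula for $\wt f$ shows that $Y$ has genus at most one. The same formula for $\pi$ then gives $|Z|\leq4$, and $|Z|\leq3$ in genus zero. Since $|P|\geq5$, some critical value of $f$ lies outside $Z$.

As $\pi\wt f=f\pi$, the map $\wt f$ has a critical value outside $\pi^{-1}(Z)$. So $Y$ is not a torus. The critical values of $\wt f$ form a $\Gamma$-invariant set of at most $2d-2$ points which contains a free orbit. This proves (1) and (2).

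If $f$ is a polynomial, the finite set $\pi^{-1}(\infty)$ is its own preimage under $\wt f$, so $\wt f$ is totally ramified at each of its points. Two such points would account for all the ramification of $\wt f$ and force $P\subseteq Z\cup\{\infty\}$. Hence there is only one. The pullback of $\pi$ has ramification index $|\Gamma|/\gcd(|\Gamma|,d)$ over $\infty$, which proves (3).
\end{proof}

\section{Branching}\label{sec: branching}

The purpose of this section is Proposition~\ref{prop: central}. For a closed normal subgroup $J$ of $G$ and $v\in X^n$, let
\[
 \lambda^n(J)=\{g|_v: g\in\Stab_J(v)\}.
\]
By (F1) this is a closed normal subgroup of $G$ which does not depend on $v$, and $\lambda^n$ is the $n$th iterate of $\lambda=\lambda^1$.

\begin{lemma}\label{lem: comm}
Let $J$ be a closed normal subgroup of $G$ and let $v\in X^n$. Then $v*[\lambda^n(J),R_n]\subseteq J$. If $J$ acts nontrivially on $X^n$, then $R_n\subseteq\lambda^n(J)$.
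\end{lemma}

\begin{proof}
Let $a\in R_n$ and $g\in J$, and put $c=(v*a)g(v*a)^{-1}g^{-1}\in J$. If $g$ fixes $v$, then $c=v*[a,g|_v]$. If $g$ moves $v$, then $c$ is supported on the subtrees at $v$ and $g(v)$, fixes $v$, and has section $a$ there.
\end{proof}

\begin{lemma}\label{lem: orbits}
Let $J$ be a closed normal subgroup of $G$ containing an inertia generator $g_p$ which acts nontrivially on $X^j$. Then $J$ has at most $2d^j$ orbits on each level.
\end{lemma}

\begin{proof}
It suffices to consider levels $n\geq j$. Let $\Omega$ be the transitive $G$-set of $J$-orbits on $X^n$, and put
\[
 \delta(g,\Omega)=1-\frac{\#\{\text{cycles of $g$ on }\Omega\}}{|\Omega|}.
\]
At most $d^n/|\Omega|$ cycles on $X^n$ lie above a cycle on $\Omega$, so $\delta(g,\Omega)\leq\delta(g,X^n)$. For the same reason $\delta(g_p,X^n)\geq\delta(g_p,X^j)\geq d^{-j}$. The element $g_p$ acts trivially on $\Omega$. Applying the Riemann--Hurwitz formula to the cover defined by $\Omega$ and to $f^n$ gives
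\[
 2-\frac2{|\Omega|}\leq\sum_{q\neq p}\delta(g_q,\Omega)\leq\sum_q\delta(g_q,X^n)-d^{-j}\leq2-d^{-j}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop: central}
There are integers $L\geq4$ and $m\geq3$, depending only on $d$, with the following property. If $|P|>L$, then $G$ has an open normal subgroup $H$ which corresponds to an invariant cover and satisfies
\[
 [H,R_m]\subseteq R_\infty .
\]
If $f$ is a polynomial, then $H=G$.
\end{proposition}

\begin{proof}
\emph{Step 1: a long plain segment.} The \emph{depth} of $p\in P$ is the least $j$ such that $p$ is a critical value of $f^j$. There are at most $2d-2$ points of each depth. Put $j_0=1$, $j_{i+1}=3j_i+3$ and $L=(2d-2)j_{4d-3}$. If $|P|>L$, there is an orbit segment $p_1\to p_2\to\cdots$ of length $j_{4d-3}$ in which $p_j$ has depth $j$. By Lemma~\ref{lem: free}(1), one of the $4d-3$ intervals $(j_i,j_{i+1}]$ indexes only plain points. Put $j=j_i$, $p=p_j$ and $n=2j+3$. Then $n$ is bounded, $g_p$ acts nontrivially on $X^j$, and $g_p\in R_n$.

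\emph{Step 2: $R_\infty$ acts nontrivially on $X^n$.} The orbits of $R_n$ on $X^n$ have equal size, which by Lemma~\ref{lem: orbits} is at least $d^n/2d^j\geq4d^j$. Let $v\in X^{j+3}$ be moved by $g_p$. The commutator of $v*g_p\in G$ with $g_p$ lies in $R_n$, acts nontrivially on $X^n$, and moves at most $2d^j$ vertices there. So on some $R_n$-orbit it has both fixed and moved points. A transitive abelian permutation group is regular, hence $[R_n,R_n]$ acts nontrivially on $X^n$.

We claim that $[R_n,R_n]\subseteq R_{in}$ for all $i\geq1$. This is clear for $i=1$. If it holds for $i$, then $R_{in}$ acts nontrivially on $X^n$, and Lemma~\ref{lem: comm} gives $v*[R_n,R_n]\subseteq R_{in}$ for $v\in X^n$. This is the claim for $i+1$. Therefore $[R_n,R_n]\subseteq R_\infty$.

\emph{Step 3: sections of $R_\infty$.} Put $J^{(i)}=\lambda^{n+i}(R_\infty)$. These groups increase with $i$ because $R_\infty^d\subseteq R_\infty$. By Step 2 and Lemma~\ref{lem: comm}, $J^{(0)}\supseteq R_n$. So $G/J^{(0)}$ is topologically generated by $6dn$ elements, by Lemma~\ref{lem: free} and (F4).

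Let $o_i$ be the number of orbits of $J^{(i)}$ on $X$. Then $o_0\geq o_1\geq\cdots$, and $o_0o_1\cdots o_i$ is the number of orbits of $J^{(0)}$ on $X^{i+1}$. This product is at most $2d^j$, so $J^{(i)}$ is transitive on $X$ for $i\geq jd$.

Let $\kappa=(2d-2)\,d!$, and let $H^{(i)}$ be the intersection of the open subgroups of $G$ of index at most $\kappa$ which contain $J^{(i)}$. These are normal subgroups which increase with $i$. Their indices are bounded, since $G/J^{(0)}$ has a bounded number of generators. Hence $H^{(i)}=H^{(i+1)}$ for some bounded $i\geq jd$. Call this group $H$.

\emph{Step 4: $H$ is invariant and equals $J^{(i)}$.} Fix $x\in X$. As $J^{(i)}$ is transitive on $X$, the section at $x$ induces a surjection
\[
 G/J^{(i)}\cong\Stab_G(x)/\Stab_{J^{(i)}}(x)\longrightarrow G/J^{(i+1)}.
\]
Taking preimages preserves indices, so this map sends $H^{(i)}$ into $H^{(i+1)}$. Thus $\lambda(H)\subseteq H$. This says that a component of the pullback of the cover defined by $H$ dominates that cover. So the cover is invariant, and $[G:H]\leq2d-2$ by Lemma~\ref{lem: cover}.

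If $H\neq J^{(i)}$, then $H/J^{(i)}$ has a finite simple quotient. It is a subquotient of $S_d$, so its kernel is a proper subgroup of $H$ which contains $J^{(i)}$ and has index at most $\kappa$ in $G$. This contradicts the definition of $H$. Hence $H=\lambda^{n+i}(R_\infty)$, and Lemma~\ref{lem: comm} gives $[H,R_{n+i}]\subseteq R_\infty$. Take $m$ to be an upper bound for $n+i$.

If $f$ is a polynomial, then $G/H$ is generated by $g_\infty$ and has order prime to $d$, by Lemma~\ref{lem: cover}(3). But $g_\infty$ has order $d^\ell$ in $G_\ell$, so $H=G$.
\end{proof}

\section{Cores and ladders}\label{sec: cores}

We now separate $P$ into a bounded part and a bounded number of long orbit segments, and reduce the comparison of two groups to the bounded part. From here on $\pi:Y\to S^2$ is the canonical cover, and $\wt S=\pi^{-1}(S)$.

\subsection{Cores}

Suppose $|P|>L$, and consider the points of $P$ which are $m$-free and are not critical values. Each is the only preimage in $P$ of its image, and each lies in the orbit of a critical value. So these points fall into disjoint maximal orbit segments, and each segment has a first point. A \emph{chain} is such a segment with at least five points; it may be infinite. If $|P|\leq L$, we declare that there are no chains.

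Let $A$ be the complement of the chains in $P$, and put
\[
 B=A\cup\{\text{first points of chains}\},\qquad A^-=A\cup\{\text{last points of chains}\},\qquad C=A^-\cup B.
\]
By Lemma~\ref{lem: free}(1), the number of segments and the size of $C$ are bounded. The set $A$ contains the critical values. It also contains the branch set of $\pi$, by Lemmas~\ref{lem: free}(2) and~\ref{lem: cover}(2). Finally,
\begin{equation}\label{eqn: shift}
 f(A^-)\subseteq B,\quad\text{and $f$ maps $P\setminus A^-$ bijectively onto $P\setminus B$.}
\end{equation}

\begin{definition}
A \emph{core} is a branched covering $f$ with a numbering of $C$. We only compare cores for which the resulting bijection $\iota:C'\to C$ respects the sets $A$, $A^-$, $B$ and the map $A^-\to B$.
\begin{enumerate}
\item A \emph{rung} is a pair $(h,h^\sharp)$ of homeomorphisms of $S^2$ such that $hf'=fh^\sharp$, $h=\iota$ on $B'$, and $h^\sharp=\iota$ on $A'^-$.
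\item A \emph{ladder of height $\ell$} is a sequence of rungs $(h_i,h_i^\sharp)$, $0\leq i<\ell$, such that $h_i^\sharp$ is isotopic to $h_{i+1}$ relative to $A'$ for $i<\ell-1$.
\item An \emph{isomorphism} of cores is a rung with $h^\sharp$ isotopic to $h$ relative to $A'$.
\end{enumerate}
A \emph{framed core} is a core with a lift $\wt f$ and a numbering of $\wt C$. Framed rungs, ladders and isomorphisms are defined in the same way on the canonical covers, using homeomorphisms and isotopies lifted from $S^2$.
\end{definition}

Ladders can be inverted and composed, and an isomorphism gives ladders of every height. So the existence of a ladder of given height depends only on the two isomorphism classes.

\begin{lemma}\label{lem: finite}\leavevmode
\begin{enumerate}
\item The cores of complex rational functions of degree $d$ fall into finitely many isomorphism classes.
\item The framed cores above one isomorphism class of cores fall into a bounded number of isomorphism classes.
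\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix one of the finitely many possibilities for the numbered sets and the map $A^-\to B$. Consider the pairs consisting of a rational function of degree $d$ and an injection $C\to\PP^1(\CC)$, such that the function induces the given map $A^-\to B$ and has its critical values in $B$. They form a constructible set, which has finitely many path components.

Let $(f_u,C_u)$, $0\leq u\leq1$, be a path in this set. Choose an isotopy $h_u$ which starts at the identity and follows $C_u$. By the Riemann--Hurwitz formula, $f_u^{-1}(B_u)$ has constant cardinality, so its points move without collisions. Homotopy lifting gives a unique isotopy $h_u^\sharp$ which starts at the identity and satisfies $h_uf_0=f_uh_u^\sharp$. It follows $f_u^{-1}(B_u)$, and in particular $A_u^-$. Thus $h_u^{-1}h_u^\sharp$ is an isotopy relative to $A_0$. If the ends of the path are cores, then $(h_1,h_1^\sharp)$ is an isomorphism between them.

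(2) Let $(h,h^\sharp)$ be an isomorphism from $f'$ to $f$. The pullbacks along $h$ and $h^\sharp$ of a cover branched over $A$ are isomorphic. Hence $h$ matches the invariant covers branched over $A'$ and $A$, and so it matches the canonical covers. Lift $h$ to $\wt h$, and lift the isotopy to obtain $\wt h^\sharp$. A framing of $f'$ is then isomorphic to the framing of $f$ with lift $\wt h\wt f'(\wt h^\sharp)^{-1}$ and a suitable numbering. (If $p$ is the last point of a chain, we transport the numbering of its fiber by $\wt h^\sharp$; otherwise we use $\wt h$.) The number of framings of $f$ is bounded.
\end{proof}

\subsection{Comparing groups}

Let $\psi,\psi'$ be recursions as in (F2). Homomorphisms $\alpha:F_{T'}\to F_T$ and $\beta:F_{S'}\to F_S$ are \emph{compatible} if
\[
 \psi\alpha=w(\beta^d\psi')w^{-1}\quad\text{for some }w\in S_d\ltimes F_S^d .
\]
Homeomorphisms with $hf'=fh^\sharp$, $h(T')=T$ and $h^\sharp(S')=S$ induce a compatible pair. The next lemma says that errors in $R_\infty$ do not accumulate.

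\begin{lemma}\label{lem: compare}
Let $S$ and $S'$ contain the critical values of $f^\ell$ and $f'^\ell$, and put $T=S\cup f(S)$ and $T'=S'\cup f'(S')$. Let $\overline R$ be the image of $R_\infty$ in $G_\ell$. Suppose that $(\alpha_i,\beta_i)$, $0\leq i<\ell$, are compatible pairs, and that for $i<\ell-1$ the homomorphisms $F_{T'}\to G_\ell/\overline R$ induced by $\beta_i$ and $\alpha_{i+1}$ are conjugate. Then $G'_\ell$ is conjugate to a subgroup of $G_\ell$.
\end{lemma}

\begin{proof}
By descending induction on $i$, we find $y_i\in W$ such that, on the first $\ell-i$ levels,
\begin{equation}\label{eqn: induct}
 y_i\rho'(\gamma)y_i^{-1}\in\rho(\alpha_i\gamma)R_\infty\qquad\text{for all }\gamma\in F_{T'}.
\end{equation}
First, there is $y\in W$ with $y\rho'(\delta)y^{-1}\in\rho(\beta_i\delta)R_\infty$ on the first $\ell-i-1$ levels, for all $\delta\in F_{S'}$. This is vacuous for $i=\ell-1$, and otherwise we multiply $y_{i+1}$ by a suitable element of $G$.

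Let $w_i$ witness the compatibility of $(\alpha_i,\beta_i)$, and put $y_i=\rho^d(w_i)(y,\ldots,y)$. The subgroup $R_\infty^d$ is normal in $S_d\ltimes G^d$. So on the first $\ell-i$ levels,
\[
 y_i\rho'(\gamma)y_i^{-1}\in\rho^d\big(w_i\,\beta_i^d\psi'(\gamma)\,w_i^{-1}\big)R_\infty^d=\rho(\alpha_i\gamma)R_\infty^d .
\]
Since $R_\infty^d\subseteq R_\infty$, this proves \eqref{eqn: induct}. The case $i=0$ is the lemma.
\end{proof}

Let $S\subseteq P$ be a finite set containing $A$. Let $D$ be the kernel of $F_S\to F_A$, and let $E=\pi_1(Y\setminus\wt S)\subseteq F_S$, so that $D\subseteq E$ and $F_S/E\cong\Gamma$. Suppose that $S$ contains the critical values of $f^\ell$. If $D\neq1$, then $|P|>L$. In that case $\rho(D)$ lies in the image of $R_m$ by Lemma~\ref{lem: free}(2), and $\rho(E)$ lies in the image of $H$ because $\pi$ dominates every invariant cover. Proposition~\ref{prop: central} therefore gives
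\begin{equation}\label{eqn: absorbed}
 \rho([E,D])\subseteq\overline R,\qquad\text{and}\qquad\rho([F_S,D])\subseteq\overline R\ \text{ if $f$ is a polynomial.}
\end{equation}
The groups $E/D$ and $F_S/D$ are free, so the corresponding extensions split. Hence
\begin{equation}\label{eqn: split}
 D\cap[E,E]=[E,D],\qquad D\cap[F_S,F_S]=[F_S,D].
\end{equation}

\begin{lemma}\label{lem: push}
Let $\phi$ be a homeomorphism which is isotopic to the identity relative to $A$. Suppose that the lift of $\phi$ to $Y$ given by the isotopy fixes $\wt S$ pointwise. Then $\phi$ induces an inner automorphism of $F_S/[E,D]$.
\end{lemma}

\begin{proof}
Represent $\phi$ by the automorphism $\phi_*$ defined by the track of the base point. It is trivial on $F_S/D$, and on $E$ it is induced by the given lift. Since $Y$ is a sphere and the lift fixes every puncture, $\phi_*$ is trivial on $E/[E,E]$. By \eqref{eqn: split},
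\[
 M:=D/[E,D]=\ker\big(H_1(Y\setminus\wt S)\to H_1(Y\setminus\wt A)\big).
\]
This group is free abelian on the loops about $\wt S\setminus\wt A$, so it is a free $\ZZ[\Gamma]$-module. The map $\gamma\mapsto\phi_*(\gamma)\gamma^{-1}$ is a cocycle $F_S\to M$. It vanishes on $E$ by \eqref{eqn: split}, so it factors through $\Gamma$. As $H^1(\Gamma,M)=0$, it is a coboundary, which is the assertion.
\end{proof}

\begin{proposition}\label{prop: ladder}
Suppose two framed cores are joined by framed ladders of every height, and that $\iota$ extends to a bijection $\wt P'\to\wt P$ which conjugates $\wt f'$ to $\wt f$ and $\Gamma'$ to $\Gamma$. Then $G(f')$ and $G(f)$ are conjugate.
\end{proposition}

\begin{proof}
Fix $\ell$. Let $S$ consist of $A$, the finite chains, and nonempty initial segments of the infinite chains, long enough that $S$ contains the critical values of $f^\ell$. Put $T=S\cup f(S)$, and let $S',T'$ correspond under $\iota$. By \eqref{eqn: shift}, $f$ maps $S\setminus A^-$ bijectively onto $T\setminus B$.

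Let $(h,h^\sharp)$ be a framed rung. For each $u\in S'\setminus A'^-$ choose a point $\wt u$ above it, and join $h^\sharp(\wt u)$ to $\iota(\wt u)$ by a path in the connected surface $Y\setminus(\pi\wt f)^{-1}(B)$. The images of these paths under $\pi\wt f$ have distinct initial points and distinct end points. By general position, we may assume that the images are distinct at every time. Extend the images to an isotopy of $S^2$ relative to $B$, and lift it through $\pi$ and through $\pi\wt f$. This deforms $h$ and $h^\sharp$ through framed rungs until $h^\sharp(\wt u)=\iota(\wt u)$ for all $u$.

The maps $h^\sharp$ and $\iota$ agree on a free orbit in $\wt A'$, by Lemma~\ref{lem: cover}(2). So they induce the same isomorphism $\Gamma'\to\Gamma$. Hence now $h^\sharp=\iota$ on $\wt S'$, and therefore $h=\iota$ on $\wt T'$.

Apply this to each rung of a ladder of height $\ell$, and let $(\alpha_i,\beta_i)$ be the induced compatible pairs. The maps $h_i^\sharp$ and $h_{i+1}$ agree on $\wt S'$ and are still isotopic relative to $\wt A'$. By Lemma~\ref{lem: push} and \eqref{eqn: absorbed}, Lemma~\ref{lem: compare} applies. So $G'_\ell$ is conjugate to a subgroup of $G_\ell$. By symmetry the two finite groups are conjugate, and $\ell$ was arbitrary.
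\end{proof}

\subsection{Polynomials}

For polynomials we can replace homeomorphisms by homomorphisms. In this subsection $f$ and $f'$ are polynomials, all finite sets contain $\infty$, and $\infty$ comes first in the numbering of each core. The group $F_T$ is then free on suitable small loops about the finite points of $T$. Call a homomorphism $F_{T'}\to F_T$ \emph{peripheral} if it sends small loops about each finite $p\in T'$ to small loops about $\iota(p)$. Such a homomorphism descends when corresponding finite points are forgotten.

\begin{lemma}\label{lem: peripheral}
Let $S,T$ be as in (F2), and let $\iota$ identify them with $S',T'$ compatibly with the dynamics. Let $\alpha:F_{T'}\to F_T$ be peripheral and let $x\in X$. Suppose that $\sigma\in S_d$ satisfies the following condition.
\begin{enumerate}
\item[$(*)$] For each $\gamma$, $\sigma$ conjugates the action of $\gamma$ on $X$ to that of $\alpha(\gamma)$. If $q\in S'$ is finite and $\gamma$ is a small loop about $f'(q)$, then $\sigma$ carries the cycle of $q$ to the cycle of $\iota(q)$.
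\end{enumerate}
Then the formula $\beta(\gamma|_x)=\alpha(\gamma)|_{\sigma(x)}$, for $\gamma$ fixing $x$, defines a peripheral homomorphism $\beta:F_{S'}\to F_S$ compatible with $\alpha$. Up to conjugation of $\beta$, every compatible pair of peripheral homomorphisms arises in this way.
\end{lemma}

\begin{proof}
The stabilizer of $x$ is the fundamental group of $S^2\setminus f'^{-1}(T')$. The kernel of its surjection onto $F_{S'}$ is normally generated by small loops about the points of $f'^{-1}(T')\setminus S'$. By $(*)$ and (F2), $\alpha$ sends these to small loops about points of $f^{-1}(T)\setminus S$. It likewise sends small loops about a finite $q\in S'$ to small loops about $\iota(q)$. So $\beta$ is well defined and peripheral.

The homomorphisms $\psi\alpha$ and $\sigma(\beta^d\psi')\sigma^{-1}$ have the same transitive action on $X$ and the same section on the stabilizer of $\sigma(x)$. Hence they are conjugate under $F_S^d$.

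Conversely, given a compatible pair, let $\sigma$ be the permutation part of $w$. Small loops about the finite points of $S$ are distinct and nontrivial in the abelianization of $F_S$. So (F2) gives $(*)$, and taking sections at $x$ gives the formula up to conjugation.
\end{proof}

An \emph{algebraic ladder} of height $\ell$ between polynomial cores is a sequence of compatible pairs of peripheral homomorphisms
\[
 \alpha_i:F_{B'}\to F_B,\qquad\beta_i:F_{A'^-}\to F_{A^-}\qquad(0\leq i<\ell)
\]
such that $\beta_i$ and $\alpha_{i+1}$ induce conjugate maps $F_{A'}\to F_A$. Algebraic ladders compose, and every ladder induces one. So their existence also depends only on the isomorphism classes of the cores.

\begin{proposition}\label{prop: alg ladder}
Suppose there are algebraic ladders of every height from $f'$ to $f$, and that $\iota$ extends to a bijection $P'\to P$ with $\iota f'=f\iota$. Then $G'_\ell$ is conjugate to a subgroup of $G_\ell$ for every $\ell$.
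\end{proposition}

\begin{proof}
Choose $S$ and $T$ as in the proof of Proposition~\ref{prop: ladder}, and a free basis of $F_{T'}$ consisting of small loops $\gamma_p$. Take an algebraic ladder of height $\ell$, with permutations $\sigma_i$ as in Lemma~\ref{lem: peripheral}. We lift $\alpha_i$ to a peripheral map $\hat\alpha_i:F_{T'}\to F_T$ as follows.

If $p\in B'$, send $\gamma_p$ to any small loop about $\iota(p)$ which lifts $\alpha_i(\gamma_p)$. If $p\notin B'$, then $\gamma_p$ acts trivially on $X$, and $p$ has a unique preimage $u\in S'$, corresponding to some $x\in X$. Send $\gamma_p$ to a small loop about $\iota(p)$ for which $\iota(u)$ corresponds to $\sigma_i(x)$. Such a loop exists by transitivity.

Condition $(*)$ holds for $\hat\alpha_i$ and $\sigma_i$. We obtain a compatible peripheral map $\hat\beta_i:F_{S'}\to F_S$, which lifts $\beta_i$ up to conjugation. After a conjugation, the maps $F_{S'}\to F_S$ given by $\hat\beta_i$ and $\hat\alpha_{i+1}$ agree modulo $D$. Being peripheral, they also agree modulo $[F_S,F_S]$. By \eqref{eqn: split} and \eqref{eqn: absorbed}, Lemma~\ref{lem: compare} applies.
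\end{proof}

\section{Model groups and semirigidity}\label{sec: models}

\subsection{Semirigidity}

\begin{proof}[Proof of Theorem~\ref{thm: semi}]
By Lemma~\ref{lem: finite}, complex rational functions of degree $d$ give finitely many classes of framed cores. For each ordered pair of classes, either framed ladders of every height exist, or there are none beyond some height. The same holds for algebraic ladders between polynomial cores. So there is an $N$ such that, in both settings, a ladder of height $N$ implies ladders of every height.

Suppose (2) holds. The bijection $\iota$ conjugates the lifts and the deck groups, and the induced bijection $P'\to P$ matches the critical values. So it matches the chains and the sets $A$, $A^-$, $B$. Number the framed cores accordingly. The pairs $(h_i,h_{i+1})$ form a framed ladder of height $N$, and Proposition~\ref{prop: ladder} applies.

Suppose (1) holds. Again $\iota$ matches the critical values, since these are the points whose inertia generators act nontrivially on $X$. Put $T_i=C\cup f(C)\cup\cdots\cup f^{N-i}(C)$ for $0\leq i\leq N$. We construct peripheral maps $\alpha_i:F_{T'_i}\to F_{T_i}$ and isomorphisms $y_i$ of the trees of height $N-i$ with two properties. First, $y_i$ conjugates the monodromy of each $\gamma$ to that of $\alpha_i(\gamma)$. Second, it respects the labels when $\gamma$ is a small loop about a finite point.

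Let $y_0$ be the given isomorphism. Send each member of a free basis of small loops to a small loop with the corresponding labeled monodromy. This is possible by hypothesis, and it defines $\alpha_0$.

Given $\alpha_i$ and $y_i$ with $i<N$, the action of $y_i$ on $X$ satisfies $(*)$ for $S=T_{i+1}$ and $T=T_i$. Let $\alpha_{i+1}$ be the map $\beta$ of Lemma~\ref{lem: peripheral}, and put $y_{i+1}=y_i|_x$. Taking sections gives the first property. For the second, every small loop about a finite $q\in T'_{i+1}$ has the form $\gamma^e|_x$, with $\gamma$ a small loop about $f'(q)$. Its labeled cycles are the intersections of those of $\gamma$ with the subtree at $x$, so $y_{i+1}$ respects them.

After forgetting points, the pairs $(\alpha_i,\alpha_{i+1})$ form an algebraic ladder of height $N$. Proposition~\ref{prop: alg ladder}, applied in both directions, completes the proof.
\end{proof}

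\subsection{Model groups}

We obtain templates by moving each chain into a standard position near a fixed point. Chains are ordered by the numbers of their first points.

\begin{proposition}\label{prop: templates}
For each isomorphism class of cores there is a list of templates, involving only ordinary words, with the following property. If a branched covering $f'$ has its core in this class and has chains of lengths $n_1+2,\ldots,n_r+2$, then $G(f')$ is conjugate to $\M(\Theta,\nn)$ for some $\Theta$ in the list. The length of the list and the number of equations in each template are bounded.
\end{proposition}

\begin{proof}
The \emph{holonomy} of a finite chain is the bijection, induced by an iterate of $\wt f$, from the fiber of $\pi$ over its first point to the fiber over its last point. The \emph{type} of a framed core records its isomorphism class and which chains are infinite. For each finite chain, it also records the number of the last point, the holonomy, and the length modulo $(2d-2)!$. By Lemma~\ref{lem: finite}(2), a bounded number of types occur.

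If two framed cores have the same type and the same chain lengths, then $\iota$ extends along the chains to a bijection as in Proposition~\ref{prop: ladder}, so their groups are conjugate. Fix $f$ of a given type. It suffices to construct, for each $\nn$ which occurs in this type, a covering $f_\nn$ of this type with these chain lengths, such that $G(f_\nn)=\M(\Theta,\nn)$ with $\Theta$ independent of $\nn$. If there are no chains, the recursion of $f$ on $F_P$ is such a template.

\emph{Step 1: the part independent of $\nn$.} Let $u_j$ and $v_j$ be the first and last points of the $j$th chain. In a small disc about $t$ which misses $C$, choose closed sectors $\Delta_1,\ldots,\Delta_r$ which meet only at their common vertex $t$. Divide $\Delta_j$ into three consecutive sectors, and choose interior points $y_j$ of the first and $y'_j$ of the third. Let $\Delta_j^-$ be the union of the first two sectors, and $\Delta_j^+$ the union of the last two. For an infinite chain, omit $v_j$, $y_j'$ and the third sector.

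Choose a component of $f^{-1}(\bigcup\Delta_j^+)$ and a preimage of each $y_j$ and each $v_j$. These sets are disjoint, and they miss $A^-$ because $f(A^-)\subseteq B$. So there is a homeomorphism $\phi$, isotopic to the identity relative to $A^-$, such that $f_0=f\phi$ satisfies
\[
 f_0(t)=t,\qquad f_0:\Delta_j^-\xrightarrow{\ \sim\ }\Delta_j^+,\qquad f_0(u_j)=y_j,\qquad f_0(y'_j)=v_j.
\]
A \emph{petal} is a closed disc with $t$ on its boundary. Choose petals about the points of $C$ which meet the sectors only at $t$. Choose petals about $y_j$ and $y_j'$ which, apart from $t$, lie in the interiors of their sectors. All petals are to be disjoint apart from $t$.

\emph{Step 2: inserting the chains.} Let $O_{j,1}$ and $O_{j,n_j}$ be the petals about $y_j$ and $y_j'$. Place petals $O_{j,i}$, $1<i<n_j$, in order in the second sector of $\Delta_j$, each with a marked interior point. If $n_j=\infty$, let them shrink to $t$. Modify $\phi$ inside each $\Delta_j^-$, relative to the boundary, so that the resulting covering $f_\nn$ maps $O_{j,i}$ onto $O_{j,i+1}$ and marked point to marked point. The modified $\phi$ is still isotopic to the identity relative to $A^-$.

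The post-critical set of $f_\nn$ consists of $C$ and the marked points. Its dynamics and critical values are those of a covering of the given type with parameters $\nn$, so its chains are the segments $u_j\to y_j\to\cdots\to y_j'\to v_j$. The pair $(\mathrm{id},\phi)$ is an isomorphism from its core to that of $f$. With the lift $\wt f\wt\phi$, it is an isomorphism of framed cores.

The lift $\wt f\wt\phi$ induces a permutation, independent of $\nn$, of the at most $2d-2$ components of $\pi^{-1}(\bigcup\Delta_j)$. So the holonomies of $f_\nn$ depend only on $\nn$ modulo $(2d-2)!$, which is fixed by the type. The $j$th holonomies of $f_\nn$ and $f$ intertwine the action of $\Gamma$ through the same power of $\tau$. They therefore differ by a permutation of $\pi^{-1}(u_j)$ which commutes with $\Gamma$. Any such permutation is the monodromy of a loop at $u_j$, which we may choose to miss the sectors and the other points of $C$. In Step 1, precompose $\phi$ with a homeomorphism pushing each $u_j$ around a suitable loop. Then every $f_\nn$ has the type of $f$.

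\emph{Step 3: the recursion.} Let $a_{j,i}=\partial O_{j,i}$ and $b_j=a_{j,1}$, and let $b_{r+1},\ldots,b_s$ be the boundaries of the petals about $C$. These loops topologically generate $G(f_\nn)$. Give the fixed point $t$ the label $d$ and the constant connecting path. Choose the other connecting paths, independently of $\nn$, to meet $\bigcup\Delta_j^-$ only at $t$.

The lift of $a_{j,i+1}$ at $t$ is $a_{j,i}$, and its other lifts bound discs with no post-critical points. Hence $a_{j,i+1}=(1,\ldots,1,a_{j,i})$.

Each $b_i$ meets $\bigcup\Delta_j^+$ only at $t$. So its lifts meet $\bigcup\Delta_j^-$ at most at $t$, and do not depend on $\nn$. Its sections are therefore fixed words in $b_{r+1},\ldots,b_s$, the loops $e_j=a_{j,n_j}$, and the loops $\partial\Delta_j^-$. With the sectors ordered in the appropriate direction, $\partial\Delta_j^-=z_je_j^{-1}$. This is the required template.
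\end{proof}

Proposition~\ref{prop: templates} and Lemma~\ref{lem: finite}(1) prove Theorem~\ref{thm: models} in characteristic zero, since the chains are determined by the portrait.

\section{Positive characteristic}\label{sec: char p}

A tame rational function lifts to characteristic zero as a cover, but the lift need not preserve its critical relations. We restore them by topological approximation, one level at a time. The chains and the sets $A$, $A^-$, $B$ are defined from the portrait as before, and obey the same bounds.

We use Grothendieck's specialization theorem \cite[Exp.~XIII, \S2]{SGA1} in the following form. Let $V$ be a strictly henselian local scheme with closed point $o$, and let $U\subseteq\PP^1_V$ be the complement of finitely many disjoint sections. Then restriction is an equivalence between the tame covers of $U$ and of $U_o$. For each geometric point $y$ of $V$, the resulting map $\pi_1^{\mathrm{tame}}(U_y)\to\pi_1^{\mathrm{tame}}(U)=\pi_1^{\mathrm{tame}}(U_o)$ is onto. We also use local acyclicity \cite[Exp.~XV]{SGA4}: a smooth morphism induces faithfully flat maps of strict henselizations with connected geometric fibers.

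\begin{lemma}\label{lem: approx}
The tame rational functions of degree $d$, each with a numbering of $C$, can be divided into finitely many families with the following property. Each family has a sequence $\mathfrak c_1,\mathfrak c_2,\ldots$ of isomorphism classes of cores. If $f$ is in the family and $\ell\geq1$, then for all large $i$ there is a branched covering $g_i$ with the same numbered portrait as $f$, with core in $\mathfrak c_i$, and with $G(g_i)_\ell$ conjugate to $(\barb f)_\ell$.
\end{lemma}

\begin{proof}
\emph{Step 1: the families.} Fix the numbered sets, the map $A^-\to B$, and the ramification indices above $B$. There are finitely many choices. Let $\mathcal H$ be the Hurwitz scheme of tame rational functions with a configuration $B$ in the target, containing the critical values, and with the configuration of all its preimages in the source, having the given indices. Some of these preimages are indexed by $A^-$. The scheme $\mathcal H$ is of finite type over $\ZZ$, and it is smooth by the specialization theorem.

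Write $\Conf_S$ for the scheme of injections $S\to\PP^1$. The set $A$ indexes points of both the source and the target, which gives two maps $\mathcal H\to\Conf_A$. Let $\mathcal Z$ be their equalizer. Each $f$ with the fixed data defines a geometric point of $\mathcal Z$.

Let $\overline\ZZ\subset\CC$ be the ring of algebraic integers. From now on all points and strict henselizations are taken over $\overline\ZZ$. For a geometric point $x$ of $\mathcal Z$, let $\mathcal U_A(x)$ be the characteristic zero fiber of the strict henselization of $\Conf_A$ at the image of $x$. It is connected because $\Conf_A\otimes\overline\ZZ$ is normal.

A \emph{lift} of $x$ consists of a complex point $\hat x$ of the strict henselization of $\mathcal H$ at $x$, together with an \'etale path $\delta$ in $\mathcal U_A(x)$ from the target configuration of $\hat x$ to its source configuration. Lifts exist, since the local rings involved are countable and flat over $\ZZ$. A lift of $x$ induces a lift of each specialization of $x$ in $\mathcal Z$. The induced lift has the same image in $\mathcal H(\CC)$ and the same path in $\Conf_A\otimes\overline\QQ$.

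For each of the finitely many irreducible components of $\mathcal Z$, fix a geometric generic point over $\overline\ZZ$ and a lift $(\hat x,\delta)$ of it. As $\overline\ZZ$ is integral over $\ZZ$, every point of the component is a specialization of this point for a suitable $\overline\ZZ$-structure. We assign each $f$ to one component which contains it. By the Riemann existence theorem, the image of $\delta$ is a limit of topological paths $\delta_1,\delta_2,\ldots$ in $\Conf_A(\CC)$, which we also fix.

\emph{Step 2: adding the chains.} Let $f$ belong to such a family, let $x$ be its point of $\mathcal Z$, and let $\hat f$ be the complex rational function underlying $\hat x$. Choose $S$ and $T$ as in the proof of Proposition~\ref{prop: ladder}. Lift the points of $S\setminus A^-$ arbitrarily. That is, extend $\hat x$ to a complex point of the strict henselization of $\mathcal H\times(\PP^1)^{S\setminus A^-}$. By \eqref{eqn: shift}, this gives a source configuration indexed by $S$ and a target configuration indexed by $T$. We thus have two complex points of the scheme $\mathcal U_S$, defined like $\mathcal U_A$ at the configuration $S\subseteq P$.

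By local acyclicity, $\mathcal U_S\to\mathcal U_A$ is onto on fundamental groups. So $\delta$ lifts to a path $\epsilon$ in $\mathcal U_S$ between these two points. This path identifies the profinite fundamental groups of the complements of the two complex configurations, compatibly with their specialization maps to $\pi_1^{\mathrm{tame}}(\PP^1\setminus S)$. After this identification, the recursion of $\hat f$ maps onto the recursion of $f$ on tame fundamental groups. Iterating it $\ell$ times therefore yields $(\barb f)_\ell$.

\emph{Step 3: approximation.} The map $\Conf_S(\CC)\to\Conf_A(\CC)$ is onto on topological fundamental groups. So the $\delta_i$ lift to topological paths $\epsilon_i$ which converge to the image of $\epsilon$. Let $\phi_i$ be the end of an isotopy following $\epsilon_i$, and put $g_i=\hat f\phi_i$. On the target copy of $S$, the covering $g_i$ has the same dynamics and ramification as $f$.

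If there are infinite chains, adjust $\phi_i$ by an isotopy relative to $S$ so that $g_i$ is an injective contraction on a small disc away from $T$, and sends the points of $T\setminus S$ to disjoint infinite orbits in that disc. Now $g_i$ has the portrait of $f$. Its core depends up to isomorphism only on $\hat x$ and $\delta_i$: for two coverings $\hat f\phi_i'$ and $\hat f\phi_i$ of this form, $(\mathrm{id},\phi_i^{-1}\phi_i')$ is an isomorphism. This defines $\mathfrak c_i$.

Finally, the first $\ell$ levels of the group depend only on the recursion modulo a fixed characteristic subgroup of finite index in $F_S$. Since $\epsilon_i$ converges, $G(g_i)_\ell$ is conjugate to $(\barb f)_\ell$ for all large $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: models}]
Fix a family from Lemma~\ref{lem: approx}, and let $\Theta_{i,1},\ldots,\Theta_{i,c}$ be the templates which Proposition~\ref{prop: templates} attaches to $\mathfrak c_i$. The number $c$ and the number of equations are bounded, and free profinite groups are compact. So after passing to a subsequence, each $\Theta_{i,a}$ converges to a template $\Theta_a$. For fixed $\ell$ and large $i$ we then have $\M(\Theta_{i,a},\nn)_\ell=\M(\Theta_a,\nn)_\ell$.

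Let $f$ be in the family, with chains of lengths $n_j+2$. For every $\ell$ there is an $a$ such that $(\barb f)_\ell$ is conjugate to $\M(\Theta_a,\nn)_\ell$. One value of $a$ works for infinitely many $\ell$, and so $\barb f$ is conjugate to $\M(\Theta_a,\nn)$.
\end{proof}

\section{The level of semirigidity}\label{sec: lower}

This section proves Theorem~\ref{thm: lower}. Both of our polynomials will have critical values with the same rotational symmetry, but in only one of them will the full symmetry come from the polynomial itself.

Fix $k\geq1$, and put $q=2^{k-1}$ and $d=4q+2$. Write $\mu_e$ for the group of $e$th roots of unity, and fix a generator $\xi$ of $\mu_{2q}$. Let
\[
 f_{a,b,c}(z)=a\int_0^z w\,(w^{2q}-b^{2q})(w^{2q}-c^{2q})\,dw .
\]
For $a\neq0$, the polynomial $f=f_{a,b,c}$ has degree $d$ and satisfies $f(\zeta z)=\zeta^2f(z)$ for $\zeta\in\mu_{2q}$. Its finite critical values form the set $\{0\}\cup\mu_qf(b)\cup\mu_qf(c)$.

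\subsection{Two polynomials}

Take $b=1$ and put $\nu=c^{2q}$. Integration gives
\[
 f(1)=\frac{aq\,((2q+1)\nu-1)}{2(q+1)(2q+1)},\qquad
 \Big(\frac{f(c)}{f(1)}\Big)^q=\Phi(\nu):=\nu^{q+1}\Big(\frac{2q+1-\nu}{(2q+1)\nu-1}\Big)^q .
\]
The function $\Phi$ has degree $2q+1$, and $\Phi(0)=0$, $\Phi(\infty)=\infty$, $\Phi(-1)=-1$. Its logarithmic derivative at $-1$ is $-(2q+1)/(q+1)\neq0$. So the equation $\Phi(\nu)=-1$ has a solution $\nu'\neq-1$ in $\CC^\times$.

Let $\nu$ be either $-1$ or $\nu'$. Then $f(1)\neq0$, and we may choose the root $c$ of $c^{2q}=\nu$ so that $f(c)=\xi f(1)$.

Fix a prime $n>k$. As a function of $a$, the expression $f^n(1)-1$ is a polynomial of degree greater than one which does not vanish at $0$. The value of $a$ with $f(1)=1$ is a simple root, because $1$ is a critical point. Take $a$ to be another root. Then $1$ has exact period $n$.

Put $p_j=f^j(1)$ and $e_j=2^{\max(k+1-j,0)}$. The post-critical set and its dynamics are
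\begin{equation}\label{eqn: portrait}
 P=\{0,\infty\}\cup\bigcup_{j=1}^n\mu_{e_j}p_j,\qquad f(\zeta p_j)=\zeta^2p_{j+1},\qquad p_{n+1}=p_1 .
\end{equation}
The sets $\mu_{e_j}p_j$ are disjoint, as one sees by applying $f^k$. Let $f$ and $f'$ be the polynomials obtained from $-1$ and $\nu'$. We identify their post-critical sets by \eqref{eqn: portrait}.

Both canonical covers are trivial. Indeed $|P|\geq5$, so by Lemma~\ref{lem: cover} a nontrivial one would be cyclic, branched over $\infty$ and over one finite fixed point in $P$. That point would be $0$. But the nonzero roots of $f$ and $f'$ are simple, and the pullback would be branched over them.

\subsection{Agreement up to level $k$}

\begin{lemma}\label{lem: agree}
The polynomials $f$ and $f'$ are $k$-equivalent.
\end{lemma}

\begin{proof}
We construct a connected family of towers. Each tower consists of polynomials $f_1,\ldots,f_k$ and maps $\theta_0,\ldots,\theta_k:P\setminus\{\infty\}\to\CC$ with $\theta_i(0)=0$ and $f_i\theta_i=\theta_{i-1}f$. We arrange that $\theta_i$ commutes with $\mu_{2^i}\cap\mu_{e_j}$ on $\mu_{e_j}p_j$.

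The parameters are $x_1,\ldots,x_n$ and $a_1,c_1,\ldots,a_k,c_k$ in $\CC$. Put $\theta_k(\zeta p_j)=\zeta x_j$. Given $\theta_i$ with $i\geq1$, put $b_i=\theta_i(p_n)$ and $f_i=f_{a_i,b_i,c_i}$, and define
\begin{align*}
 \theta_{i-1}(\zeta p_1)&=\zeta f_i(b_i),\qquad\theta_{i-1}(\zeta\xi p_1)=\zeta f_i(c_i)&&(\zeta\in\mu_q),\\
 \theta_{i-1}(\zeta^2p_{j+1})&=f_i(\theta_i(\zeta p_j))&&(1\leq j<n,\ \zeta\in\mu_{e_j}).
\end{align*}
The second line is well defined because $f_i$ is even and $\theta_i$ commutes with $-1$ whenever $e_j\geq2$. The required equivariance of $\theta_{i-1}$ follows from $\mu_{2^{i-1}}\subseteq\mu_q$ and from $f_i(\zeta z)=\zeta^2f_i(z)$. The image of $\theta_{i-1}$ contains the finite critical values of $f_i$.

Everything depends polynomially on the parameters. The locus where all $a_i$ are nonzero and all $\theta_i$ are injective is Zariski open in $\CC^{n+2k}$, hence path connected. It contains the constant towers given by $f$ and by $f'$. Join these by a path, and choose an isotopy which follows $\theta_0$. As in the proof of Lemma~\ref{lem: finite}(1), it lifts successively through $f_1,\ldots,f_k$ to isotopies which follow $\theta_1,\ldots,\theta_k$. The ends of these isotopies are the required homeomorphisms $h_0,\ldots,h_k$.
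\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
Lemma~\ref{lem: agree} gives condition (2) of Theorem~\ref{thm: semi} with $N=k$, and the same homeomorphisms give condition (1). It remains to distinguish the groups.

The centralizer of $\Mon f^{k+1}$ in the symmetric group of level $k+1$ is isomorphic to the group of affine maps $\gamma$ with $f^{k+1}\gamma=f^{k+1}$. This finite group contains $z\mapsto-z$, so it consists of rotations about $0$. The same holds for $f'$.

Either polynomial has the form $\alpha z^2(1+\beta z^{2q}+\beta'z^{4q})$, where $\beta=0$ if and only if $\nu=-1$. By induction, its $j$th iterate is a nonzero multiple of
\[
 z^{2^j}\big(1+2^{j-1}\beta z^{2q}+O(z^{4q})\big).
\]
Note that $2^{k+1}=4q$. Since $\beta\neq0$ for $f'$, the group of $f'^{k+1}$ is contained in $\mu_{2q}$. On the other hand, $f(\zeta z)=\zeta^2f(z)$ for all $\zeta\in\mu_{4q}$, so the group of $f^{k+1}$ contains $\mu_{4q}$. Hence $\Mon f^{k+1}$ and $\Mon f'^{k+1}$ are not conjugate, and neither are $\barb f$ and $\barb f'$.
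\end{proof}

\begin{thebibliography}{SGA4}

\bibitem[AH]{AH} O.~Adams and T.~Hyde, \emph{Profinite iterated monodromy groups of unicritical polynomials}, arXiv:2504.13028.

\bibitem[BN]{BN} L.~Bartholdi and V.~Nekrashevych, \emph{Thurston equivalence of topological polynomials}, Acta Math. \textbf{197} (2006), 1--51.

\bibitem[Gr]{Gr} R.~I.~Grigorchuk, \emph{Just infinite branch groups}, in: New horizons in pro-$p$ groups, Progr. Math. 184, Birkh\"auser, 2000.

\bibitem[HLW]{HLW} M.~Hlushchanka, O.~Lukina and D.~Wardell, \emph{Profinite geometric iterated monodromy groups of postcritically finite polynomials in degree 3}, arXiv:2507.05033.

\bibitem[Ju]{Ju} J.~Juul, \emph{Rational functions with large iterated monodromy groups}, arXiv:2612.27707.

\bibitem[Ko]{Ko} S.~Koch, \emph{Teichm\"uller theory and critically finite endomorphisms}, Adv. Math. \textbf{248} (2013), 573--617.

\bibitem[Ne]{Ne} V.~Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

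\bibitem[Pa]{Pa} F.~Pakovich, \emph{On generalized Latt\`es maps}, arXiv:1612.01315.

\bibitem[Pi1]{Pi1} R.~Pink, \emph{Profinite iterated monodromy groups arising from quadratic polynomials}, arXiv:1307.5678.

\bibitem[Pi2]{Pi2} R.~Pink, \emph{Finiteness and liftability of postcritically finite quadratic morphisms in arbitrary characteristic}, preprint, 2013.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Te]{Te} D.~Tedeschi, \emph{An algebro-geometric approach to profinite iterated monodromy groups}, arXiv:2610.19117.

\bibitem[Zh]{Zh} Z.~Zhu, \emph{Finite-type geometric iterated monodromy for polynomials with wandering critical points}, arXiv:2612.14364.

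\bibitem[ZM]{ZM} M.~E.~Zieve and P.~M\"uller, \emph{On Ritt's polynomial decomposition theorems}, arXiv:0807.3578.

\end{thebibliography}

\end{document}
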